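\documentclass[12pt]{amsart}

\usepackage{a4}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Radii of regular simplices from a single symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regular $d$-simplex of edge length $\sqrt2$ has outer $j$-radius
$\sqrt{j/(d+1)}$ whenever $d$ is odd or $j$ is even. We give a proof of this
known result in which no optimal projection has to be constructed or checked.
Every subspace invariant under a cyclic permutation of the vertices is optimal,
and the parity condition is the one under which all orthogonal maps of
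$d$-space have an invariant $j$-space. Short additional arguments decide the
formula for the remaining parities and give the outer radii of regular
cross-polytopes.
\end{abstract}

\maketitle

\section{Introduction and basic notations}

Among the regular polytopes, only simplices, cubes and cross-polytopes occur in
every dimension. This note is mainly about the simplices and their outer
$j$-radii. Such a radius measures how small a ball can be if it has to contain
some $j$-dimensional orthogonal projection of the polytope.

For the regular $d$-simplex $T^d$ of edge length $\sqrt2$, Brandenberg's main
theorem \cite[Theorem 2.13]{Br} states that this radius is $\sqrt{j/(d+1)}$ if
$d$ is odd, or if $j$ is even and $d\ne2j$. His proof is an induction on both
parameters, which starts from polygons and prisms and uses unions and
complements of isotropic configurations. In fact the formula fails only for
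even $d$ and $j\in\{1,d-1\}$. This goes back to Pukhov \cite{Pu}, whose results
we know from the account in \cite{BT}. The equivalent existence problem for
spherical $2$-designs was solved by Mimura \cite{Mi}.

The shortest earlier route to Brandenberg's theorem known to us is the
trigonometric construction of designs and harmonic frames; see
\cite[Section 5]{Ba} and \cite[Section 7]{HMT}. There one takes the vectors
\[
 \Bigl(\cos\frac{2\pi kl}{d+1}\Bigr)_{k=1}^{d+1},\qquad
 \Bigl(\sin\frac{2\pi kl}{d+1}\Bigr)_{k=1}^{d+1},\qquad 1\le l\le j/2,
\]
and adds an alternating vector if $j$ is odd. One then evaluates trigonometric
sums to see that the vectors have coordinate sum zero, to prove them
orthogonal, and to normalize them. Finally one checks that the projected
vertices have equal lengths.

We show that this construction and all its verifications can be dropped. It is
enough to know that an orthogonal map splits into blocks of size one and two.
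No basis, root of unity or trigonometric identity enters the proof, and the
cases of the theorem, together with $d=2j$, are treated at once.

The ingredients are classical. The lower bound is the averaging argument of
\cite{Br}, which we repeat in full. That shift-invariant subspaces have
circulant projections appears, over the complex numbers, in Kalra's work on
cyclic frames \cite{Ka}, and equal lengths through symmetry are basic to the
theory of group frames \cite{VW}. If one computes our invariant subspaces, they
turn out to be spanned by trigonometric vectors. So we claim neither new radii
nor new optimal projections. The simplification is that these subspaces never
have to be identified.

The proof of the main theorem consists of Theorem \ref{bound}, Lemma
\ref{invariant} and Theorem \ref{main}. After it we deal with the remaining
parities, and in a last section with regular cross-polytopes. None of the cited
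results is used in the proofs.

We write $\E^n$ for Euclidean $n$-space, $\B$ for its unit ball,
$e_1,\dots,e_n$ for its standard basis, and $\one=e_1+\dots+e_n$. A
\emph{$j$-space} is a linear subspace of dimension $j$, and $P_F$ is the
orthogonal projection onto the subspace $F$. We put
\[
 T^d=\conv\{e_1,\dots,e_{d+1}\}\subset\E^{d+1},\qquad
 X^d=\conv\{\pm e_1,\dots,\pm e_d\}\subset\E^d .
\]
The $d$-space parallel to $T^d$ is $H^d=\one^\perp\subset\E^{d+1}$.

Let $C$ be a $d$-dimensional polytope and $1\le j\le d$. The \emph{outer
$j$-radius} $R_j(C)$ is the least $\rho$ such that $C\subset E+\rho\B$ for some
$(d-j)$-dimensional flat $E$ in the affine hull of $C$. Projecting along $E$
gives
\begin{equation}\label{radius}
 R_j(C)=\min_{F,\,x}\ \max_{v}\ \|P_Fv-x\|,
\end{equation}
where $F$ runs over the $j$-spaces parallel to $C$, $x$ over $F$, and $v$ over
the vertices of $C$. The minimum exists by compactness.

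\section{Regular simplices}

We begin with the lower bound. The following name for its equality case is
borrowed from the good subset bases of \cite{Br}.

\begin{definition}
A subspace $F\subset H^d$ is \emph{good} if the vectors
$P_Fe_1,\dots,P_Fe_{d+1}$ all have the same length.
\end{definition}

\begin{theorem}\label{bound}
For $1\le j\le d$ we have $R_j(T^d)\ge\sqrt{j/(d+1)}$, with equality if and
only if $H^d$ contains a good $j$-space.
\end{theorem}

\begin{proof}
Let $P$ be the projection onto a $j$-space $F\subset H^d$. Then
$\sum_kPe_k=P\one=0$ and $\sum_k\|Pe_k\|^2=\tr P=j$. Hence, for every $x\in F$,
\[
 \sum_{k=1}^{d+1}\|Pe_k-x\|^2=j+(d+1)\|x\|^2 .
\]
So the largest term on the left is at least $j/(d+1)$, with equality exactly
when $x=0$ and all terms are equal. Now apply \eqref{radius}.
\end{proof}

Good subspaces will come from a textbook fact about orthogonal maps. We include
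its proof.

\begin{lemma}\label{invariant}
Let $1\le j\le d$, where $d$ is odd or $j$ is even. Then every orthogonal map
of a $d$-dimensional Euclidean space has an invariant $j$-space.
\end{lemma}

\begin{proof}
The real and imaginary parts of a complex eigenvector span an invariant line or
plane, and its orthogonal complement is again invariant. So the space is an
orthogonal sum of invariant lines and planes. Joining the lines in pairs leaves
$\lfloor d/2\rfloor$ planes and, if $d$ is odd, one line. Take the sum of
$\lfloor j/2\rfloor$ of the planes, and add the line if $j$ is odd.
\end{proof}

The main theorem now follows, without the restriction $d\ne2j$ of \cite{Br}.

\begin{theorem}\label{main}
Let $1\le j\le d$. If $d$ is odd or $j$ is even, then
\[
 R_j(T^d)=\sqrt{\frac{j}{d+1}} .
\]
\end{theorem}

\begin{proof}
The cyclic shift $S\colon e_1\mapsto e_2\mapsto\dots\mapsto e_{d+1}\mapsto e_1$
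is orthogonal and preserves $H^d$. By Lemma \ref{invariant} it preserves some
$j$-space $F\subset H^d$. It then preserves $F^\perp$ too, and so commutes with
$P_F$. Therefore $P_Fe_{k+1}=SP_Fe_k$ has the same length as $P_Fe_k$ for
$k=1,\dots,d$. Thus $F$ is good, and Theorem \ref{bound} applies.
\end{proof}

This completes the proof of Brandenberg's theorem. The other parities, left
undecided in \cite{Br} for $3\le j\le d-3$, are quickly reduced to it, which
recovers the full classification of Pukhov and Mimura. We use the passage to
complements from \cite{Br,Mi} and a familiar device for building spherical
designs, namely placing smaller configurations in parallel hyperplanes.

\begin{corollary}
Let $d$ be even and $j$ odd, $1\le j<d$. Then $R_j(T^d)=\sqrt{j/(d+1)}$ if and
only if $j\notin\{1,d-1\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{bound} we must decide whether there is a good $j$-space. If
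$F'$ is the orthogonal complement of $F$ in $H^d$, then
$\|P_Fe_k\|^2+\|P_{F'}e_k\|^2=d/(d+1)$ for all $k$. So $F$ is good if and only
if $F'$ is, and we may assume $j\le m$, where $d=2m$.

A good line would be spanned by a vector with entries $\pm1$ and coordinate sum
zero. As $d+1$ is odd, there is none.

Now let $3\le j\le m$. Theorems \ref{main} and \ref{bound} provide a good
$(j-1)$-space $G\subset H^{m-1}\subset\E^m$. Write
$\E^{d+1}=\E^m\times\E^m\times\E^1$. The unit vectors of $H^d$ of the form
$w=(\alpha\one,\beta\one,\gamma)$ make up a circle. On it $\gamma^2$ takes the
value $0$ (for $\alpha=-\beta$) and the value $d/(d+1)$ (for $\alpha=\beta$).
Hence we can fix $w$ with $\gamma^2=j/(d+1)$.

For $0\le t\le1$, the space
$\{(\sqrt{t}\,u,\sqrt{1-t}\,u,0):u\in G\}$ is an isometric copy of $G$ in $H^d$
and is orthogonal to $w$. Together with $w$ it spans a $j$-space $F$. For $k$
in the first, second and third block of coordinates, $\|P_Fe_k\|^2$ equals
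\[
 \alpha^2+t\,\frac{j-1}{m},\qquad
 \beta^2+(1-t)\,\frac{j-1}{m},\qquad
 \frac{j}{d+1},
\]
respectively. Since $\|w\|=1$, we have $|\alpha^2-\beta^2|\le1/m\le(j-1)/m$. So
the difference of the first two numbers changes sign on $[0,1]$, and they agree
for some $t$. As $\sum_k\|P_Fe_k\|^2=j$, their common value is then $j/(d+1)$,
and $F$ is good.
\end{proof}

\section{Cross-polytopes}

The outer radii of $X^d$ are known as Kolmogorov widths of the octahedron; see
Sofman \cite{So}. In \cite{Br} they are also derived from the radii of
simplices, apart from some exceptional pairs $(j,d)$. The shift gives them
without exceptions.

\begin{corollary}
$R_j(X^d)=\sqrt{j/d}$ for all $1\le j\le d$.
\end{corollary}

\begin{proof}
For any $j$-space $F\subset\E^d$ and $x\in F$, the mean of $\|P_Fv-x\|^2$ over
the vertices $v=\pm e_k$ is $j/d+\|x\|^2$. This gives the lower bound. It is
attained with $x=0$ if all $P_Fe_k$ have the same length, and as in the proof
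of Theorem \ref{main} this holds when $F$ is invariant under the cyclic shift
of $\E^d$. For odd $d$ or even $j$, Lemma \ref{invariant} provides such an $F$.
Otherwise $d-1$ is odd and $j\le d-1$, and we apply the lemma in $H^{d-1}$.
\end{proof}

\end{document}
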